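\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mcb}{\mathcal{B}}
\newcommand{\mcc}{\mathcal{C}}
\newcommand{\mce}{\mathcal{E}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\mbbb}{\mathbb{B}}
\newcommand{\mbbr}{\mathbb{R}}
\newcommand{\mbbu}{\mathbb{U}}
\newcommand{\bPhi}{\overline{\Phi}}
\newcommand{\Sig}{\Sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\dist}{\operatorname{dist}}

\title[Adversarially robust inference for Gaussian measures]
{Adversarially robust inference for Gaussian measures with unequal covariances}
\author{Claude}
\date{Autonomous unpublished manuscript}

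\begin{document}

\begin{abstract}
We study tests between two Gaussian measures when an adversary, having seen the observation, may add to it any element of a given symmetric convex set. The optimal error probability is known for equal covariances. For arbitrary covariances, we show that it is governed by the Kantorovich distance for the norm whose unit ball is the sum of the perturbation set and a Cameron--Martin ball. The bounds are dimension-free. For comparable covariances they determine the error exponent up to a constant factor and an arbitrarily small change of the perturbation radius. We also obtain a formula, sharp up to absolute constants, for the minimax error in estimating the scale of any Gaussian process under any such perturbation. In particular, integrated volatility observed at $n$ times with arbitrary noise of size $\delta$ has the minimax rate $n^{-1/2}+\delta^{1/2}$.
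\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be drawn from one of the two Gaussian laws
\[
P_0=N(m_0,\Sig_0),\qquad P_1=N(m_1,\Sig_1),
\]
and consider deciding which one from the distorted observation
\begin{equation}\label{model}
Y=X+c,\qquad c\in\mcc .
\end{equation}
Here $\mcc$ is a known symmetric convex set, and $c$ may depend on $X$ in any way. This is the Gaussian model of adversarial classification. It also describes measurement errors of which only the size is known, as when an efficient price is merely assumed to lie near the quoted price. In the latter setting the information about volatility is carried entirely by the covariance.

The following lines of work are closest to ours.
\begin{itemize}
\item \textit{Equal covariances.} Bhagoji, Cullina and Mittal \cite{BCM19} expressed the optimal error as a transport problem with a zero-one cost, and solved it when $\Sig_0=\Sig_1$. The optimal test is then linear. See \cite{DWR20} and \cite{DHHR23} for unknown parameters and unequal class probabilities.
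\item \textit{Unequal covariances.} Pydi and Jog \cite{PJ21} solved several univariate problems, including normal laws with different variances. They also gave general lower bounds through Wasserstein distances in the norm of the perturbation. Without perturbation, the total variation distance between Gaussian laws is known up to constants; see \cite{DMR18}.
\item \textit{Volatility under structured noise.} For $n$ observations with i.i.d.\ Gaussian noise of size $\delta\ge n^{-1/2}$, the optimal rate is $\delta^{1/2}n^{-1/4}$ \cite{GJ01}. For rounding at level $\delta$, the rate $n^{-1/2}+\delta$ is attainable \cite{Ros09}. Li and Mykland \cite{LM07} showed that the behavior of noise-corrected estimators can depend strongly on how the noise is generated.
\end{itemize}
To our knowledge, matching upper and lower bounds for \eqref{model} with $\Sig_0\ne\Sig_1$ have been available only in cases that reduce to dimension one.

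This paper gives such bounds in every dimension, finite or not, and for every $\mcc$. The relevant quantity is the Kantorovich distance between $P_0$ and $P_1$ for the norm with unit ball $2\mcc+u\mce$, where $\mce$ is a Cameron--Martin ball. Roughly speaking, error probability $e^{-u^2}$ is attainable when this distance exceeds one, and not when it is below one (Theorem \ref{thm:main}). The distance is explicit up to constants for ellipsoidal $\mcc$ with arbitrary covariances, and for arbitrary $\mcc$ with centered laws and proportional covariances. The second case yields the minimax error for a scale parameter (Theorem \ref{thm:scale}). We determine the risk up to constants, not exactly.

The test is built by Gaussian isoperimetry, whose role in adversarial robustness is well known \cite{MDM19}. The main point is the lower bound. We split the observation into two independent Gaussian summands and exchange them one at a time, in Lindeberg's manner, each time letting the other summand absorb a Cameron--Martin shift. Absorbing a shift into independent Gaussian noise is familiar from randomized smoothing \cite{CRK19} and privacy amplification \cite{FMTT18}. Here no noise is added: it is taken from the observation itself.

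Section \ref{sec:model} describes the model and two instructive special cases. Section \ref{sec:main} defines the distance and states the main results, and Section \ref{sec:ex} works out examples. Appendix \ref{app:aux} collects auxiliary estimates. The proofs are completed in Appendices \ref{app:main} and \ref{app:rest}.

\subsection*{Basic notation and convention}

The letter $C$ denotes absolute constants. We write $a\asymp b$ if $a/b$ lies between two positive constants, which are absolute unless stated otherwise. The standard normal distribution function is $\Phi$, and $\bPhi=1-\Phi$. For a measure $Q$ we write $Qf=\int f\,dQ$. For a symmetric convex set $\mathcal A$, its gauge is $\|x\|_{\mathcal A}=\inf\{t>0:x\in t\mathcal A\}$ and its support function is $h_{\mathcal A}(\ell)=\sup_{x\in\mathcal A}\ell(x)$. Sums of sets are Minkowski sums. A sum of Borel sets is analytic, hence measurable for every completed Borel probability measure; we use this without comment.

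\section{Gaussian model with adversarial perturbations}\label{sec:model}

\subsection{Setup and assumptions}

Let $\mbbb$ be a real separable Banach space, for instance $\mbbr^d$ or $C[0,1]$. The \emph{Cameron--Martin ball} of a Gaussian measure $Q$ on $\mbbb$ is the unit ball of the Cameron--Martin space of its centered version. It is compact, convex and symmetric, and its support function at $\ell\in\mbbb^*$ is the standard deviation of $\ell$ under $Q$. For $N(m,\Sig)$ on $\mbbr^d$ it is the image of the Euclidean unit ball under $\Sig^{1/2}$.

Let $P_0,P_1$ be Gaussian measures on $\mbbb$ with means $m_0,m_1$ and Cameron--Martin balls $\mce_0,\mce_1$.

\begin{ass}[Perturbation set]\label{A:C}
The set $\mcc\subset\mbbb$ is nonempty, closed, bounded, convex and symmetric about the origin.
\end{ass}

\begin{ass}[Reference ball]\label{A:E}~
\begin{enumerate}
\item The set $\mce$ is compact, convex and symmetric, and $\mce_0\cup\mce_1\subset\mce\subset\mce_0+\mce_1$.
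\item The set $\mcc+\mce$ has an interior point.
\end{enumerate}
\end{ass}

Item (1) only fixes a choice: one may take the convex hull of $\mce_0\cup\mce_1$, or the Cameron--Martin ball of $P_0*P_1$. Item (2) holds if $\mcc$ is a ball, and also if $\mbbb=\mbbr^d$ and $\Sig_0+\Sig_1$ is invertible. We measure the comparability of the covariances by
\[
\kappa:=\inf\{k\ge1:\ \mce\subset k\mce_0\cap k\mce_1\}\in[1,\infty].
\]

A test is a Borel set $D$ on which we decide for $P_1$. The adversary can force an error under $P_0$ exactly when $X\in D+\mcc$, and under $P_1$ exactly when $X\in D^c+\mcc$. The optimal error probability is therefore
\[
R=R(\mcc):=\inf_D\ \frac12\big\{P_0(D+\mcc)+P_1(D^c+\mcc)\big\}\in[0,1/2].
\]

\subsection{Preliminary observation}

Suppose first that $\mbbb=\mbbr^d$ and $\Sig_0=\Sig_1$, with $\mce=\mce_0$. The result of \cite{BCM19} can be written as
\begin{equation}\label{equalcov}
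R=\bPhi(u_*/2),\qquad u_*=\inf\{u>0:\ m_1-m_0\in2\mcc+u\mce\}.
\end{equation}
Thus the shift $m_1-m_0$ splits into a part that the adversary removes and a part that is partly hidden by the randomness of $X$.

Next let $P_0$ and $P_1$ be the laws of $w$ and $(1+\ve)w$ for a standard Wiener process $w$, and let $\mcc$ be the ball of radius $\delta$ in $C[0,1]$. Neither mechanism alone gives the right answer. The two laws are mutually singular, so total variation yields no lower bound. Transport in the supremum norm shows only that $\ve\asymp\delta$ can be hidden, whereas the true threshold will turn out to be $\ve\asymp\delta^{1/2}$.

This suggests splitting the random displacement $X_1-X_0$ of a coupling as in \eqref{equalcov}. The difficulty is that a \emph{random} shift of small Cameron--Martin norm need not be small in total variation. Rounding a Gaussian vector to a fine grid is such a shift, and it produces a singular law. We will show that this does no harm when both marginals are Gaussian.

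\section{Kantorovich distance for an interpolation norm}\label{sec:main}

\subsection{Construction}

For $u>0$ put
\[
\mcb_u:=2\mcc+u\mce,\qquad \|x\|_u:=\|x\|_{\mcb_u}.
\]
Under Assumptions \ref{A:C} and \ref{A:E}, the set $\mcb_u$ is closed and $\|\cdot\|_u$ is an equivalent norm on $\mbbb$. Define
\[
W_u(Q,Q'):=\inf E\|U'-U\|_u,\qquad W(u)=W(u;\mcc):=W_u(P_0,P_1),
\]
where the infimum runs over all couplings of $U\sim Q$ and $U'\sim Q'$. Comparing unit balls gives, for $\lambda>0$ and $0<v\le u$,
\begin{equation}\label{scaling}
W(\lambda u;\lambda\mcc)=\lambda^{-1}W(u;\mcc),\qquad W(u)\le W(v)\le\frac uv\,W(u).
\end{equation}
In particular $W$ is continuous. We set
\[
u_*:=\inf\{u>0:\ W(u)\le1\}.
\]
For equal covariances $W(u)=\|m_1-m_0\|_u$, so this agrees with \eqref{equalcov}.

\subsection{Main results}

\begin{thm}\label{thm:main}
Let Assumptions \ref{A:C} and \ref{A:E} hold, and let $u>0$.
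\begin{enumerate}
\item If $W(u)\ge1+2/u$, then $R\le\bPhi(u/2)$.
\item If $W(u)\le1-6/u$ and $\kappa<\infty$, then
\[
R\ge\frac14\,\bPhi\left(\frac{5\kappa u}{1-W(u)}\right).
\]
\item Without any condition on $\kappa$, we have $R\ge\frac12-5W(1)$.
\end{enumerate}
\end{thm}

The proof is in Appendices \ref{app:aux} and \ref{app:main}. By \eqref{scaling}, item (1) with $u=W(1)-2$ gives $R\le\bPhi(W(1)/2-1)$ whenever $W(1)\ge3$. Together with item (3), this shows for an arbitrary pair that reliable testing is possible when $W(1)$ is large, and that no test does much better than guessing when $W(1)$ is small.

For comparable covariances we obtain the following counterpart of \eqref{equalcov}.

\begin{cor}\label{cor:exp}
Let $0<\eta<1$, $\kappa<\infty$ and $6/\eta\le u_*<\infty$. Then
\[
R\big((1-\eta)\mcc\big)\le\bPhi\Big(\frac{(1-\eta)u_*}2\Big),\qquad
R\big((1+\eta)\mcc\big)\ge\frac14\,\bPhi\Big(\frac{20\kappa u_*}\eta\Big).
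\]
\end{cor}

\begin{proof}
Since $W(u_*)=1$, \eqref{scaling} gives $W((1\pm\eta)u_*;(1\pm\eta)\mcc)=(1\pm\eta)^{-1}$. Apply items (1) and (2) of Theorem \ref{thm:main}.
\end{proof}

\begin{rem}
Some dependence on $\kappa$ is needed in Theorem \ref{thm:main}(2). For $\mcc=\{0\}$, $P_0=N(0,\ve^2)$ and $P_1=N(0,1)$ we have $W(u)\le1/u$, while $R\to0$ as $\ve\to0$.
\end{rem}

We turn to estimation. Let $X$ be a centered Gaussian element of $\mbbb$ with known law and Cameron--Martin ball $\mce_X$, and observe
\[
Y=\sigma X+c,\qquad \sigma\in[1,2],\quad c\in\mcc.
\]
The range of $\sigma$ is a normalization. The minimax error $\rho(\alpha)$ at level $\alpha$ is the infimum of those $r>0$ for which some Borel map $\hat\sigma:\mbbb\to\mbbr$ satisfies
\[
\sup_{\sigma\in[1,2]}P\big[\,\exists c\in\mcc:\ |\hat\sigma(\sigma X+c)-\sigma|>r\,\big]\le\alpha .
\]
Put
\[
K(u):=E\|X\|_{\mcc+u\mce_X}.
\]

\begin{thm}\label{thm:scale}
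Let Assumption \ref{A:C} hold and let $\mcc+\mce_X$ have an interior point. For $0<\alpha\le1/4$ and $u=\sqrt{\log(1/\alpha)}$,
\[
10^{-4}\min\Big\{1,\frac1{K(u)}\Big\}\le\rho(\alpha)\le\min\Big\{1,\frac5{K(u)}\Big\}.
\]
The error $5/K(u)$ is attained by $\hat\sigma(Y)=\|Y\|_{\mcc+u\mce_X}/K(u)$.
\end{thm}

\begin{rem}
Up to a factor two, $\|y\|_{\mcc+u\mce_X}$ equals $\inf_h\{\|y-h\|_\mcc+\|h\|_{\mce_X}/u\}$, the $K$-functional of interpolation theory. In finite dimension the estimator is thus computed by a convex program. Closely related functionals appear in the concentration function of \cite{VZ08} and in the energy of the taut string \cite{LS15}.
\end{rem}

\section{Examples}\label{sec:ex}

The statements in this section are proved in Appendix \ref{app:rest}.

\subsection{Ellipsoids and $\ell_p$ balls}

Let $\mbbb=\mbbr^d$, let $\Sig_0+\Sig_1$ be invertible, and let $\mce$ be the Cameron--Martin ball of $P_0*P_1$. For a nonnegative definite matrix $M$, put
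\[
\Gamma=4M+u^2(\Sig_0+\Sig_1),\qquad S_j=\Gamma^{-1/2}\Sig_j\Gamma^{-1/2},
\]
\[
\mathsf B(u)^2:=|\Gamma^{-1/2}(m_1-m_0)|^2+\tr\Big(S_0+S_1-2\big(S_0^{1/2}S_1S_0^{1/2}\big)^{1/2}\Big).
\]
Also let $G(u)$ be the infimum of $(E\|X_1-X_0\|_u^2)^{1/2}$ over \emph{jointly Gaussian} couplings of $P_0$ and $P_1$. This is a minimization over one $d\times d$ cross-covariance matrix.

\begin{prop}\label{prop:ell}~
\begin{enumerate}
\item If $\mcc=\{M^{1/2}x:|x|\le1\}$, then $W(u)\le\mathsf B(u)\le2W(u)+4/u$.
\item Suppose that $\|\cdot\|_\mcc$ is a norm with Gaussian type $2$ constant $T$, that is, $E\|\sum_ig_ix_i\|_\mcc^2\le T^2\sum_i\|x_i\|_\mcc^2$ for all finite families $(x_i)$ and i.i.d.\ standard normal $g_i$. Then $W(u)\le G(u)\le4T\,(W(u)+2/u)$.
\end{enumerate}
\end{prop}

For ellipsoids, Theorem \ref{thm:main} therefore gives
\begin{align*}
R&\le\bPhi(u/2) &&\text{if }\mathsf B(u)\ge2+8/u,\\
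R&\ge\tfrac14\bPhi(10\kappa u) &&\text{if }\mathsf B(u)\le1/2\text{ and }u\ge12,\\
R&\ge\tfrac12-5\mathsf B(1) &&\text{in all cases.}
\end{align*}
For example, if $\mcc$ is the Euclidean ball of radius $\delta$ and $\Sig_j=\operatorname{diag}(s_{j,k}^2)$, then
\[
\mathsf B(u)^2=\sum_{k=1}^d\frac{(m_{1,k}-m_{0,k})^2+(s_{1,k}-s_{0,k})^2}{4\delta^2+u^2(s_{0,k}^2+s_{1,k}^2)}.
\]
Item (2) covers $\ell_p$ balls, with $T\le\sqrt p$ for $2\le p<\infty$ and $T\le C\sqrt{\log(2d)}$ for $p=\infty$. For general $\mcc$ and general covariances we do not have a closed form for $W(u)$.

\subsection{Gaussian processes with bounded noise}

In the setting of Theorem \ref{thm:scale}, let $\mbbu$ be the closed unit ball of $\mbbb$ and let $\varphi(r):=-\log P[X\in r\mbbu]$ be the small-ball function.

\begin{cor}\label{cor:sb}
Suppose that $k_1r^{-\gamma}\le\varphi(r)\le k_2r^{-\gamma}$ for $0<r\le r_0$, where $\gamma,k_1,k_2,r_0>0$. There is $\delta_0>0$ such that, for $\mcc=\delta\mbbu$ with $0<\delta\le\delta_0$ and for $0<\alpha\le1/4$,
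\[
\rho(\alpha)\asymp\min\Big\{1,\ \big(\delta^\gamma\log(1/\alpha)\big)^{1/(\gamma+2)}\Big\}.
\]
Here $\delta_0$ and the implied constants depend only on $\gamma,k_1,k_2,r_0$.
\end{cor}

In the supremum norm, $\gamma=2$ for the Wiener process and $\gamma=1/H$ for fractional Brownian motion with Hurst index $H$; see \cite{LS01}. At a fixed level $\alpha$, the minimax errors are thus of order $\delta^{1/2}$ and $\delta^{1/(2H+1)}$.

\subsection{Integrated volatility}

Let $\mathcal S$ be the class of processes $X_t=\int_0^t\mu_s\,ds+\int_0^t\sigma_s\,dw_s$, $t\in[0,1]$, with progressively measurable coefficients satisfying $|\mu|\le1$ and $|\sigma|\le2$. Write $\mathbf X=(X_{j/n})_{j=1}^n$. For $2\le p\le\infty$ let
\[
\mcc_p:=\{c\in\mbbr^n:\ n^{-1/p}|c|_p\le\delta\},
\]
where $|\cdot|_p$ is the $\ell_p$ norm.

\begin{cor}\label{cor:iv}
Uniformly in $n\ge1$, $0\le\delta\le1$ and $2\le p\le\infty$,
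\[
\inf_{\hat V}\ \sup_{X\in\mathcal S}\ E\Big[\sup_{c\in\mcc_p}\Big|\hat V(\mathbf X+c)-\int_0^1\sigma_s^2\,ds\Big|\Big]\asymp n^{-1/2}+\delta^{1/2}.
\]
With $y_0=0$ and $k=\max\{1,\lceil n\delta\rceil\}$, the rate is attained by
\[
\hat V_k(y)=\frac1k\sum_{j=k}^n(y_j-y_{j-k})^2 .
\]
\end{cor}

The statistic $\hat V_k$ is the averaged sparsely sampled realized variance of \cite{ZMA05}, without bias correction. So if only the size of the noise is known, and the noise may depend on the whole path, no correction for noise improves on the rate of sparse sampling.

\appendix

\section{Auxiliary estimates}\label{app:aux}

\subsection{Gaussian inequalities}

Let $Q$ be a Gaussian measure with Cameron--Martin ball $\mcf$, let $A$ be a Borel or analytic set, and let $t\ge0$. We use the following standard facts; see \cite{Bog98} and \cite{LS01}.
\begin{itemize}
\item[(G1)] $Q(A+t\mcf)\ge\Phi(\Phi^{-1}(Q(A))+t)$.
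\item[(G2)] Let $f$ be continuous with $|f(x+h)-f(x)|\le L\|h\|_\mcf$ for all $x$ and all $h$ in the span of $\mcf$. Then the variance of $f$ under $Q$ is at most $L^2$, and $Q(|f-Qf|>t)\le2e^{-t^2/(2L^2)}$.
\item[(G3)] If $h\in t\mcf$, then $Q(A+h)\ge\Phi(\Phi^{-1}(Q(A))-t)$, and $|Qf(\cdot+h)-Qf|\le t/\sqrt{2\pi}$ for Borel $f$ with values in $[0,1]$.
\item[(G4)] If $h\in t\mcf$, $Q$ is centered and $A$ is symmetric, then $Q(A+h)\ge e^{-t^2/2}Q(A)$.
\end{itemize}
We also use Kantorovich duality \cite[Theorem 5.10]{Vil09}. It says that $W_u(Q,Q')$ is the maximum of $Q'f-Qf$ over functions $f$ that are $1$-Lipschitz for $\|\cdot\|_u$. It also says that $\inf E\|U'-U\|_u^2$ is the supremum of $Q'g-Qf$ over bounded continuous $f,g$ with $g(y)-f(x)\le\|y-x\|_u^2$.

For the rest of this appendix, fix $u>0$ and Gaussian measures $Q,Q'$ whose Cameron--Martin balls lie in $\mce$, and suppose that $W_u(Q,Q')\le\omega$. Distances to sets are taken in $\|\cdot\|_u$. Since $u\mce\subset\mcb_u$, every $1$-Lipschitz function for $\|\cdot\|_u$ satisfies (G2) with $L=1/u$ under both measures.

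\subsection{Sets of probability one half}

\begin{lem}\label{lem:half}
If $S$ is a Borel set with $Q(S)\ge1/2$, then
\[
Q'\big(S+(\omega+3/u)\mcb_u\big)\ge\frac34,\qquad Q'\dist(\cdot,S)^2\le(\omega+2/u)^2 .
\]
\end{lem}

\begin{proof}
Let $f=\dist(\cdot,S)$. By the Cauchy--Schwarz inequality and (G2),
\[
(Qf)^2\le Q(f>0)\,Qf^2\le\tfrac12\big\{(Qf)^2+u^{-2}\big\}.
\]
Hence $Qf\le1/u$, and so $Q'f\le\omega+1/u$. The variance of $f$ under $Q'$ is at most $u^{-2}$. Chebyshev's inequality gives $Q'(f<\omega+3/u)\ge3/4$, which implies the first claim. Moreover $Q'f^2\le(\omega+1/u)^2+u^{-2}\le(\omega+2/u)^2$.
\end{proof}

\begin{lem}\label{lem:W2}
The infimum of $E\|U'-U\|_u^2$ over couplings of $Q$ and $Q'$ is at most $2(\omega+2/u)^2$.
\end{lem}

\begin{proof}
Let $f,g$ be bounded and continuous with $g(y)-f(x)\le\|y-x\|_u^2$. Let $\theta$ be a median of $f$ under $Q$, and $\theta'$ a median of $g$ under $Q'$. For $\theta'\le t<\theta$ we have $Q'(g>t)\le1/2\le Q(f>t)$. Therefore
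\begin{align*}
Q'g-Qf&=\int_\mbbr\{Q'(g>t)-Q(f>t)\}\,dt\\
&\le\int_\theta^\infty Q'(g>t)\,dt+\int_{-\infty}^{\theta'}Q(f\le t)\,dt
=Q'(g-\theta)_++Q(\theta'-f)_+ .
\end{align*}
Now $(g-\theta)_+\le\dist(\cdot,\{f\le\theta\})^2$ and $(\theta'-f)_+\le\dist(\cdot,\{g\ge\theta'\})^2$. Apply Lemma \ref{lem:half} to each term, exchanging $Q$ and $Q'$ for the second, and conclude by duality.
\end{proof}

\subsection{Exchanging one summand}

\begin{lem}\label{lem:swap}
Let $U\sim Q$ and $U'\sim Q'$. Let $V$ be a Gaussian element, independent of $U$ and $U'$, whose Cameron--Martin ball contains $\kappa^{-1}\mce$. Let $s,t>0$ and $r=\omega+3/u$, and let $\alpha>0$ satisfy
\begin{equation}\label{swapcond}
2\alpha\le\bPhi(\kappa sru/t+1).
\end{equation}
If $A$ is compact and $P[sU+tV\in A]\ge1-\alpha$, then
\[
P[sU'+tV\in A+2sr\,\mcc]\ge\frac9{16}.
\]
\end{lem}

\begin{proof}
Put $F(x)=P[sx+tV\in A]$ and $S=\{F\ge1-2\alpha\}$. Markov's inequality for $1-F$ gives $Q(S)\ge1/2$. By Lemma \ref{lem:half}, $U'\in S+r\mcb_u$ with probability at least $3/4$.

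Any $y\in S+r\mcb_u$ can be written as $y=x+2rc+ruh$ with $x\in S$, $c\in\mcc$ and $h\in\mce$. For the law of $tV$, the vector $sruh$ has Cameron--Martin norm at most $\kappa sru/t$. By (G3) and \eqref{swapcond},
\begin{align*}
P[sy+tV\in A+2sr\,\mcc]&\ge P[sx+sruh+tV\in A]\\
&\ge\Phi\big(\Phi^{-1}(1-2\alpha)-\kappa sru/t\big)\ge\Phi(1)>\frac34 .
\end{align*}
Integrating with respect to $Q'(dy)$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

\subsection{Introductory remarks}

Both lower bounds use two constructions.

First, given a test $D$, take compact sets $A_0\subset(D+\mcc)^c$ and $A_1\subset(D^c+\mcc)^c$. By inner regularity, $P_0(A_0)$ and $P_1(A_1)$ can be made arbitrarily close to $1-P_0(D+\mcc)$ and $1-P_1(D^c+\mcc)$, respectively. If $x_0\in A_0$, $x_1\in A_1$ and $x_1-x_0\in2\mcc$, then the midpoint of $x_0$ and $x_1$ lies neither in $D$ nor in $D^c$. This is absurd, so
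\begin{equation}\label{sep}
(A_0+2\lambda_0\mcc)\cap(A_1+2\lambda_1\mcc)=\emptyset\qquad\text{if }\lambda_0,\lambda_1\ge0,\ \lambda_0+\lambda_1\le1 .
\end{equation}

Second, let $a,b>0$ with $a^2+b^2=1$, and let $\tilde P_j$ be the translate of $P_j$ with mean $(1-a)m_j/b$. Take four independent elements $X_j\sim P_j$ and $\tilde X_j\sim\tilde P_j$, $j=0,1$. Then
\[
aX_j+b\tilde X_j\sim P_j\qquad(j=0,1).
\]
We compare both laws with that of the hybrid
\[
Z:=aX_1+b\tilde X_0 .
\]
Jensen's inequality gives $\|m_1-m_0\|_u\le W(u)$, and $0\le(1-a)/b\le1$. Translating a coupling of $P_0$ and $P_1$, we get
\begin{equation}\label{tilde}
W_u(\tilde P_0,\tilde P_1)\le2W(u).
\end{equation}

\subsection{The test: proof of (1)}

Let $f$ be $1$-Lipschitz for $\|\cdot\|_u$ with $P_1f-P_0f=W(u)$. Put $\theta=(P_0f+P_1f)/2$ and $D=\{f>\theta\}$. Since $\mcc+(u/2)\mce_0\subset\frac12\mcb_u$ and $W(u)\ge1+2/u$,
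\[
(D+\mcc)+\frac u2\,\mce_0\subset\{f>\theta-1/2\}\subset\{f>P_0f+1/u\}.
\]
By (G2) and Cantelli's inequality, the last set has $P_0$-probability at most $1/2$. Then (G1) gives $\Phi^{-1}(P_0(D+\mcc))+u/2\le0$, that is, $P_0(D+\mcc)\le\bPhi(u/2)$. In the same way,
\[
(D^c+\mcc)+\frac u2\,\mce_1\subset\{f\le P_1f-1/u\}
\]
gives $P_1(D^c+\mcc)\le\bPhi(u/2)$. \qed

\subsection{The error exponent: proof of (2)}

Put $\eta=1-W(u)$, so that $6/u\le\eta\le1$. Choose $b=\eta/4$, so that $a\ge1/2$, and set
\[
r_0=W(u)+3/u\le1-\eta/2,\qquad r_1=2W(u)+3/u\le2 .
\]
Then $ar_0+br_1\le1$. Let $\alpha=\frac12\bPhi(5\kappa u/\eta)$, and suppose that $R<\alpha/2$. Some test then has both error probabilities below $\alpha$. Hence there are compact sets $A_0,A_1$ satisfying \eqref{sep} with $P_j(A_j)\ge1-\alpha$.

Apply Lemma \ref{lem:swap} with
\[
(U,U',V)=(X_0,X_1,\tilde X_0),\qquad(s,t)=(a,b),\qquad A=A_0 .
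\]
Condition \eqref{swapcond} holds because $\kappa ar_0u/b+1\le4\kappa u/\eta+1\le5\kappa u/\eta$. We obtain
\[
P[Z\in A_0+2ar_0\,\mcc]\ge9/16 .
\]
Apply the lemma again, using \eqref{tilde}, with
\[
(U,U',V)=(\tilde X_1,\tilde X_0,X_1),\qquad(s,t)=(b,a),\qquad A=A_1 .
\]
Condition \eqref{swapcond} holds because $\kappa br_1u/a+1\le\kappa u+1\le5\kappa u/\eta$. We obtain
\[
P[Z\in A_1+2br_1\,\mcc]\ge9/16 .
\]
The two events are disjoint by \eqref{sep}, which is a contradiction. Thus $R\ge\alpha/2$. \qed

\subsection{Arbitrary covariances: proof of (3)}

We may assume that $W(1)\le1/3$, since otherwise the claim is trivial. We first show that
\begin{equation}\label{auto}
\mcb_1\subset4\mcc+4\mce_j\qquad(j=0,1).
\end{equation}
Fix $\ell\in\mbbb^*$ and put $s_j=h_{\mce_j}(\ell)$. We have $\min_{t\in\mbbr}P_j|\ell-t|=\sqrt{2/\pi}\,s_j$, and $x\mapsto|\ell(x)-t|$ is $h_{\mcb_1}(\ell)$-Lipschitz for the norm with unit ball $\mcb_1$. Hence
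\[
|s_1-s_0|\le\sqrt{\pi/2}\;W(1)\,h_{\mcb_1}(\ell)\le\tfrac12h_{\mcb_1}(\ell).
\]
Since $\mce\subset\mce_0+\mce_1$, it follows that
\[
h_{\mcb_1}(\ell)\le2h_\mcc(\ell)+s_0+s_1\le2h_\mcc(\ell)+2s_j+\tfrac12h_{\mcb_1}(\ell).
\]
So $h_{\mcb_1}\le4h_\mcc+4h_{\mce_j}$. The set $4\mcc+4\mce_j$ is closed and convex, and \eqref{auto} follows from the Hahn--Banach theorem.

Let $A_0,A_1$ be as in \eqref{sep} and define
\[
g(x):=\min\big\{1,\ \inf\{t\ge0:\ x\in A_0+2t\,\mcc\}\big\}.
\]
This function has closed sublevel sets, vanishes on $A_0$ and equals $1$ on $A_1$. It satisfies $|g(x+2tc)-g(x)|\le t$ for $c\in\mcc$ and $t\ge0$. Take $a=b=1/\sqrt2$ and put
\[
g_0(x)=E\,g(ax+b\tilde X_0),\qquad g_1(x)=E\,g(aX_1+bx).
\]
For $c\in\mcc$, $h\in\mce_j$ and $t\ge0$, the preceding property and (G3) give
\[
|g_j(x+4tc+4th)-g_j(x)|\le\Big(\sqrt2+\frac4{\sqrt{2\pi}}\Big)t\le\frac{10}3\,t .
\]
By \eqref{auto}, both $g_0$ and $g_1$ are $(10/3)$-Lipschitz for the norm with unit ball $\mcb_1$. Also $P_0g_0=P_0g$, $\tilde P_1g_1=P_1g$ and $P_1g_0=\tilde P_0g_1=E\,g(Z)$. Using \eqref{tilde},
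\begin{align*}
P_0(A_0)+P_1(A_1)-1&\le P_1g-P_0g\\
&=(P_1g_0-P_0g_0)+(\tilde P_1g_1-\tilde P_0g_1)\le10\,W(1).
\end{align*}
Taking the supremum over $A_0$, $A_1$ and $D$ yields $1-2R\le10\,W(1)$. \qed

\section{Remaining proofs}\label{app:rest}

\subsection{Proof of Theorem \ref{thm:scale}}

Write $N(x)=\|x\|_{\mcc+u\mce_X}$ and $K=K(u)$. By (G2), $|N(X)-K|\le2$ outside an event of probability at most $2e^{-2u^2}=2\alpha^2\le\alpha$. Outside that event, every $c\in\mcc$ satisfies
\[
|N(\sigma X+c)-\sigma K|\le N(c)+\sigma|N(X)-K|\le5 .
\]
The constant estimator $3/2$ has error at most $1/2$. This proves the upper bound.

For the lower bound put $\ve=\min\{1,1/(5000K)\}$. Let $P_0$ and $P_1$ be the laws of $X$ and $(1+\ve)X$, and take $\mce=(1+\ve)\mce_X$, so that $\kappa\le2$. The coupling $(X,(1+\ve)X)$ gives, for $0<v\le u$,
\[
W(v)\le\ve K(v)\le\ve\,\frac uv\,K\le\frac u{5000\,v}.
\]
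Note that $u>1$. If $u\le240$, Theorem \ref{thm:main}(3) gives $R\ge0.26>\alpha$. If $u>240$, take $v=u/20>12$. Then $W(v)\le1/2\le1-6/v$, and Theorem \ref{thm:main}(2) gives
\[
R\ge\tfrac14\bPhi(20v)=\tfrac14\bPhi(u)>e^{-u^2}=\alpha .
\]
If $\rho(\alpha)<\ve/2$, the test $D=\{\hat\sigma>1+\ve/2\}$ based on a suitable estimator would show $R\le\alpha$. Hence $\rho(\alpha)\ge\ve/2$. \qed

\subsection{Proof of Proposition \ref{prop:ell}}

(1) The ellipsoid $\mcf=\{\Gamma^{1/2}x:|x|\le1\}$ satisfies $h_\mcf\le h_{\mcb_u}\le\sqrt2\,h_\mcf$. Hence
\[
\|x\|_u\le|\Gamma^{-1/2}x|\le\sqrt2\,\|x\|_u .
\]
By the formula for the quadratic Wasserstein distance between normal laws \cite{GS84}, $\mathsf B(u)^2$ is the minimum of $E|\Gamma^{-1/2}(X_1-X_0)|^2$ over all couplings. The first inequality follows at once, and the second follows from Lemma \ref{lem:W2}.

(2) The inequality $W(u)\le G(u)$ is clear. For the other, we use the standard passage from a random vector to its Gaussian analogue in a space of type $2$; see \cite[Chapter 9]{LT91}.

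Write $x_i=\|x_i\|_u(2c_i+uh_i)$ with $c_i\in\mcc$ and $h_i\in\mce$. Since $\mce$ is an ellipsoid,
\[
E\Big\|\sum_ig_ix_i\Big\|_u^2\le E\Big\|\sum_ig_i\|x_i\|_uc_i\Big\|_\mcc^2+E\Big\|\sum_ig_i\|x_i\|_uh_i\Big\|_\mce^2\le(T^2+1)\sum_i\|x_i\|_u^2 .
\]
Take any coupling of $P_0$ and $P_1$, and put $V=X_1-X_0$ and $m=m_1-m_0$. Let $m+V'$ be the corresponding difference for the jointly Gaussian coupling with the same mean and covariance matrix. For i.i.d.\ copies $V_i$ of $V$, independent of $(g_i)$, the sums $k^{-1/2}\sum_{i\le k}g_iV_i$ converge in law to $V'+g_0m$, with $g_0$ standard normal and independent of $V'$. Jensen's inequality and Fatou's lemma give
\[
E\|V'\|_u^2\le E\|V'+g_0m\|_u^2\le(T^2+1)\,E\|V\|_u^2 .
\]
Also $\|m\|_u^2\le E\|V\|_u^2$. By Lemma \ref{lem:W2} and $T\ge1$,
\[
G(u)\le\sqrt2\,\big(1+\sqrt{T^2+1}\big)(W(u)+2/u)\le4T\,(W(u)+2/u). \qed
\]

\subsection{Proof of Corollary \ref{cor:sb}}

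Let $u\ge1$ and put
\[
r=(\delta/u)^{2/(\gamma+2)},\qquad\Lambda:=r/\delta=r^{-\gamma/2}/u=(\delta^\gamma u^2)^{-1/(\gamma+2)}.
\]
By choosing $\delta_0$ small we can make $r$ as small as needed, uniformly in $u$. By Theorem \ref{thm:scale} it suffices to show that $K(u)\asymp\Lambda$. The use of (G1) and (G4) below goes back to Kuelbs and Li \cite{KL93}.

For $t=\sqrt{2\varphi(r)}$ we have $\bPhi(t)\le e^{-\varphi(r)}$, so (G1) gives $P[X\in r\mbbu+t\mce_X]\ge1/2$. Thus $\|X\|_{\mcc+u\mce_X}$ has a median at most $\max\{r/\delta,t/u\}\le(1+\sqrt{2k_2})\Lambda$. By (G2), its mean exceeds this bound by at most $1/u\le\Lambda$.

Conversely, suppose that $K(u)\le\lambda\Lambda$ with $0<\lambda\le1/2$. By Markov's inequality,
\[
P[X\in r\mbbu+t\mce_X]\ge1/2,\qquad t:=2\lambda r^{-\gamma/2}.
\]
Fix $b\in(0,1)$ with $k_2b^\gamma\le k_12^{-\gamma-1}$. Write $X$ in law as $aX'+bX''$, where $X',X''$ are independent copies of $X$ and $a=\sqrt{1-b^2}$. Condition on $X'=x+h$ with $x\in r\mbbu$ and $h\in t\mce_X$. By (G4), the probability that $ah+bX''\in r\mbbu$ is at least $\exp\{-t^2/(2b^2)-\varphi(r/b)\}$, and in that case $aX'+bX''\in2r\mbbu$. Therefore
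\[
\varphi(2r)\le\log2+\frac{t^2}{2b^2}+\varphi(r/b).
\]
For small $r$, our assumptions turn this into
\[
k_12^{-\gamma-1}r^{-\gamma}\le\log2+2\lambda^2b^{-2}r^{-\gamma},
\]
which is false when $\lambda$ and $r$ are small enough. \qed

\subsection{Proof of Corollary \ref{cor:iv}}

For the lower bound, restrict to $X=\sigma w$ with constant $\sigma\in[1,2]$, and to $\mcc_\infty\subset\mcc_p$. Suppose that $\hat V$ has risk $\varrho$, and put $\hat\sigma=(\max\{\hat V,0\})^{1/2}$. Then $|\hat\sigma-\sigma|\le|\hat V-\sigma^2|$. By Markov's inequality, $4\varrho$ is at least the minimax error $\rho(1/4)$ for the Gaussian vector $(w_{j/n})_{j=1}^n$ with perturbation set $\mcc_\infty$.

For this vector $K(u)\le\sqrt n/u$, so Theorem \ref{thm:scale} gives $\varrho\ge C^{-1}n^{-1/2}$. An estimator based on the sampled values is also an estimator based on the whole path. Corollary \ref{cor:sb} in $C[0,1]$, with $\gamma=2$ and radius $\min\{\delta,\delta_0\}$, therefore gives $\varrho\ge C^{-1}\delta^{1/2}$.

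For the upper bound, note that $\hat V_k(\mathbf X)$ is the average of $k$ realized variances. Each uses a grid of mesh $k/n$ that covers $[0,1]$ except for a set of length at most $2k/n$. On a cell $[t,t']$ of such a grid, It\^o's formula gives
\[
(X_{t'}-X_t)^2-\int_t^{t'}\sigma_s^2\,ds=2\int_t^{t'}(X_s-X_t)(\mu_s\,ds+\sigma_s\,dw_s),
\]
and $E(X_s-X_t)^2\le Ck/n$. Summing over the cells and using the It\^o isometry,
\[
E\Big|\hat V_k(\mathbf X)-\int_0^1\sigma_s^2\,ds\Big|\le C\sqrt{k/n}\le C(n^{-1/2}+\delta^{1/2}).
\]
In particular $E\hat V_k(\mathbf X)\le C$. Finally, $\hat V_k^{1/2}$ is a seminorm, and $\hat V_k(c)\le4n\delta^2/k\le4\delta$ for $c\in\mcc_p\subset\mcc_2$. Hence
\[
\sup_{c\in\mcc_p}|\hat V_k(\mathbf X+c)-\hat V_k(\mathbf X)|\le4\delta^{1/2}\,\hat V_k(\mathbf X)^{1/2}+4\delta,
\]
whose expectation is at most $C\delta^{1/2}$. \qed

\begin{thebibliography}{99}

\bibitem{BCM19} A.~N. Bhagoji, D.~Cullina, and P.~Mittal. Lower bounds on adversarial robustness from optimal transport. In \emph{Advances in Neural Information Processing Systems 32}, 2019.

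\bibitem{Bog98} V.~I. Bogachev. \emph{Gaussian Measures}. American Mathematical Society, 1998.

\bibitem{CRK19} J.~Cohen, E.~Rosenfeld, and J.~Z. Kolter. Certified adversarial robustness via randomized smoothing. In \emph{Proc. 36th International Conference on Machine Learning}, 2019.

\bibitem{DWR20} C.~Dan, Y.~Wei, and P.~Ravikumar. Sharp statistical guarantees for adversarially robust Gaussian classification. In \emph{Proc. 37th International Conference on Machine Learning}, 2020.

\bibitem{DMR18} L.~Devroye, A.~Mehrabian, and T.~Reddad. The total variation distance between high-dimensional Gaussians with the same mean. arXiv:1810.08693.

\bibitem{DHHR23} E.~Dobriban, H.~Hassani, D.~Hong, and A.~Robey. Provable tradeoffs in adversarially robust classification. \emph{IEEE Trans. Inform. Theory}, 69, 2023.

\bibitem{FMTT18} V.~Feldman, I.~Mironov, K.~Talwar, and A.~Thakurta. Privacy amplification by iteration. In \emph{Proc. 59th IEEE Symposium on Foundations of Computer Science}, 2018.

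\bibitem{GS84} C.~R. Givens and R.~M. Shortt. A class of Wasserstein metrics for probability distributions. \emph{Michigan Math. J.}, 31:231--240, 1984.

\bibitem{GJ01} A.~Gloter and J.~Jacod. Diffusions with measurement errors. I. Local asymptotic normality. \emph{ESAIM Probab. Statist.}, 5:225--242, 2001.

\bibitem{KL93} J.~Kuelbs and W.~V. Li. Metric entropy and the small ball problem for Gaussian measures. \emph{J. Funct. Anal.}, 116:133--157, 1993.

\bibitem{LT91} M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.

\bibitem{LS01} W.~V. Li and Q.-M. Shao. Gaussian processes: inequalities, small ball probabilities and applications. In \emph{Handbook of Statistics}, volume 19, pages 533--597. North-Holland, 2001.

\bibitem{LM07} Y.~Li and P.~A. Mykland. Are volatility estimators robust with respect to modeling assumptions? \emph{Bernoulli}, 13:601--622, 2007.

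\bibitem{LS15} M.~Lifshits and E.~Setterqvist. Energy of taut strings accompanying Wiener process. \emph{Stochastic Process. Appl.}, 125:401--427, 2015.

\bibitem{MDM19} S.~Mahloujifar, D.~I. Diochnos, and M.~Mahmoody. The curse of concentration in robust learning: evasion and poisoning attacks from concentration of measure. In \emph{Proc. 33rd AAAI Conference on Artificial Intelligence}, 2019.

\bibitem{PJ21} M.~S. Pydi and V.~Jog. Adversarial risk via optimal transport and optimal couplings. \emph{IEEE Trans. Inform. Theory}, 67:6031--6052, 2021.

\bibitem{Ros09} M.~Rosenbaum. Integrated volatility and round-off error. \emph{Bernoulli}, 15:687--720, 2009.

\bibitem{VZ08} A.~W. van~der Vaart and J.~H. van Zanten. Rates of contraction of posterior distributions based on Gaussian process priors. \emph{Ann. Statist.}, 36:1435--1463, 2008.

\bibitem{Vil09} C.~Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.

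\bibitem{ZMA05} L.~Zhang, P.~A. Mykland, and Y.~A\"{\i}t-Sahalia. A tale of two time scales: determining integrated volatility with noisy high-frequency data. \emph{J. Amer. Statist. Assoc.}, 100:1394--1411, 2005.

\end{thebibliography}

\end{document}
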